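\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}
\title{Quantum secure direct communication network beyond the
wiretap rate of dense coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two quantum secure direct communication (QSDC) network
schemes in which an untrusted server prepares and measures all the
Einstein-Podolsky-Rosen pairs. If the forward and return trips cause
Pauli errors $e$ and $f$, each pair carries $2-H(e,f)$ secret bits,
against $2-H(e)-H(e+f)$ in existing QSDC schemes based on dense
coding. The error threshold for depolarizing noise rises from
$9.15\%$ to $12.6\%$ in each direction. For dephasing noise the new
rate is the capacity of the network. The users need no quantum
memory and no photon source, and their public communication per
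message bit tends to zero. Security is proved at finite length
against adaptive coherent attacks.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Quantum key distribution (QKD) \cite{bb84} gives two distant parties
a random key. To send a message they must then publish a ciphertext
of the same length. Quantum secure direct communication (QSDC) lets
the quantum signal itself carry the message. Beige et al.
\cite{beige} proposed a scheme in which the sender discloses a key
after the transmission has been checked. Bostr\"om and Felbinger
\cite{bf} used dense coding on a stream of Einstein-Podolsky-Rosen
(EPR) pairs, which is only quasi-secure. Deng, Long and Liu
\cite{twostep} stored a block of pairs and checked it before encoding.

Deng, Li, Li, Zhou and Zhou \cite{source} extended the block method to
a network. In their main scheme a server, Alice, sends the halves of
each pair to a sender, Bob, and a receiver, Carol. Bob encodes two
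bits with a Pauli operation, Carol hides them with a random one, and
Alice announces a Bell measurement on the returned photons. For noisy
lines they appealed to entanglement purification and gave no rate.

Rates for noisy lines came later from wiretap coding. Niu et al.
\cite{niu} treated an untrusted Bell measurement. Wu, Long and Hayashi
\cite{wlh} gave a general theory of private dense coding. For a Pauli
error $e$ on the forward trip and $f$ on the return trip, it gives
\begin{equation}
R_0=2-H(e)-H(e+f) \label{old}
\end{equation}
bits per pair, where $H$ is the Shannon entropy. This is the best rate
we know of for QSDC by dense coding. Other works remove the quantum
memory by encrypting each block with key extracted from earlier
blocks \cite{sun,pan,su}. The recent analysis of Su, Wang and Bloch
\cite{su} covers collective attacks. In two-way QKD, Beaudry et al.
\cite{beaudry} proved dense coding secure against general attacks,
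and Kar et al. \cite{kar} adapted the operations to the noise. For
equal depolarizing noise on the two trips, the key rate of
Ref.~\cite{beaudry} is below $R_0$.

Equation (\ref{old}) pays for the forward error twice, once in
secrecy and once in error correction. In this paper we give two
network schemes which pay for it once. Their rate is
\begin{equation}
R=2-H(e,f)=R_0+I(e;e+f), \label{new}
\end{equation}
where $I$ is the mutual information. The users check both trips of
the same pair. This forces Alice to carry out the Bell measurement,
which destroys part of what she could have learned. The photons are
handled one by one, and the first scheme needs no shared encryption
key. For dephasing noise we prove that $R_0$ is the limit of
Pauli-encoded schemes which check only before encoding, and that $R$
is the limit of all schemes.

The construction uses several known ideas. Reusing a pad after a
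successful check is quantum key recycling \cite{bbb,gottesman,fs}.
Leermakers and \v{S}kori\'c \cite{ls} used it to reach the one-way QKD
rate with almost no classical communication. The encoder inverts a
hash function with a reused seed \cite{btv}. The proof replaces the
encoding by a Bell measurement \cite{beaudry}, uses quantum sampling
\cite{bouman}, and conditions one error on another as in Lo's proof
for the six-state protocol \cite{lo}. For independent errors, $R$ is
also the sum of the key rates of two separate six-state QKD protocols,
one on each trip. That route needs public messages at least as long as
the secret one. What is new here is that this rate is reached by direct
communication.

\section{The requirements for a QSDC network}

Reference \cite{source} lists four requirements for QSDC: direct
reading, secrecy, a check before the encoding, and transmission in
stored blocks. We shall see that the last two are unnecessary. We keep
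the first two in the following quantitative form, for a scheme which
uses $N$ pairs.

(1) \emph{Directness.} The users publish only $o(N)$ bits, the
eavesdropping check included. When the server is honest, Carol obtains
the message with probability tending to one.

(2) \emph{Security.} The scheme is $\varepsilon$-secure if there is a
simulator with the following property. It interacts with Alice without
knowing the message $m$, and decides whether Carol receives $m$ or
nothing. For every $m$ and every strategy of Alice, the joint state of
Alice and Carol's output is within trace distance $\varepsilon$ of the
real one. If the message is delivered in pieces, the simulator decides
where delivery stops.

Here Alice stands for the server, all other users and any outside
eavesdropper together. She may keep the returned photons and use them
in preparing later signals. Requirement (2) also covers the runs which
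are aborted.

As in Ref.~\cite{source}, Bob and Carol have an authenticated public
channel. We assume that their devices are ideal and that each device
receives exactly one qubit per round. Nothing else is assumed for
security.

\section{QSDC network with EPR pairs}

\subsection{Transmission of one frame}

Let $G=\mathbb{Z}_2^2$. Sums of bits and strings are taken modulo 2,
and logarithms are to base 2. For $g,a\in G$ put
\begin{gather}
U_g=\sigma_x^{g_1}\sigma_z^{g_2},\qquad [a,g]=a_1g_2+a_2g_1,\\
\ket{\Phi_g}=(U_g\otimes I)(\ket{00}+\ket{11})/\sqrt2 .
\end{gather}
For $a\ne0$, let $\sigma_a$ be the Pauli matrix proportional to $U_a$,
and let $\ket{a,u}$ be its eigenvector with eigenvalue $(-1)^u$. With a
star for complex conjugation, $\sigma_a\otimes\sigma_a^*=U_a\otimes U_a$
and
\begin{equation}
U_a\otimes U_a\ket{\Phi_g}=(-1)^{[a,g]}\ket{\Phi_g}. \label{stab}
\end{equation}

In an honest network the forward trip shifts the Bell label of a pair
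by $e\in G$, and the return trip shifts it by $f\in G$. We also allow a
loss on the return trip, written $f=\perp$. The pairs $(e,f)$ of
different rounds are independent, with a known distribution $P$. The
two errors of one round may be correlated. Put $s=e+f$, with $s=\perp$
for a loss, and $\eta=P(s\ne\perp)$. Define
\begin{align}
\nu&=\eta H(s\,|\,s\ne\perp)+2(1-\eta),\\
R&=2-\nu-H(e|s). \label{rate}
\end{align}
For $\eta=1$ this is Eq.~(\ref{new}). We suppose that $R>0$.

Fix $0<\gamma\le1/10$ and $0<\delta\le1/2$, and give each error a cost
\begin{gather}
\omega(e,f)=-\log Q(e\,|\,e+f),\\
Q(e|s)=(1-\delta)P(e|s)+\delta/4 ,
\end{gather}
where $P(\cdot|s)$ is any distribution if $P(s)=0$. Then
$0\le\omega\le W\equiv\log(4/\delta)$. The mean $\mu$ of $\omega$ under
$P$ is at most $H(e|s)+2\delta$.

A frame has $\ell$ rounds and carries a string $x\in G^\ell$ chosen by
Bob. It is transmitted in six steps.

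(1) In round $i$, Alice prepares $\ket{\Phi_0}_{BC}$. She sends $B$ to
Bob and $C$ to Carol.

(2) Each user independently chooses the check mode with probability
$2\gamma$, and otherwise the message mode. In the message mode Bob
applies $U_{x_i}$, and Carol applies $U_{c_i}$ with a private uniform
$c_i\in G$. The photon is returned at once.

(3) In the check mode Bob chooses $a,b\in G\setminus\{0\}$ and bits
$u,v$ uniformly. A polarizing beam splitter passes $\ket{a,u}$ and sends
the orthogonal state to a detector, which absorbs it. A photon which
passes is rotated to $\ket{b,v}^*$ and returned. Carol does the same
with her own $a',b',u',v'$, passing $\ket{a',u'}^*$ and returning
$\ket{b',v'}$.

(4) Alice makes a Bell measurement and reports the label $k_i$ to
Carol. She reports $k_i=\perp$ if a photon is missing.

(5) The users confirm that the frame is over and all reports are in.
They publish the positions of their checks, which photons were
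absorbed, and the settings for those which passed. Carol adds the
reports for her check rounds. A round is \emph{erased} if someone
checked it or $k_i=\perp$. Carol chooses $y_i\in G$ uniformly in erased
rounds, and sets $y_i=k_i+c_i$ in the others.

(6) A round is \emph{matched} if both users checked, both photons
passed, $a=a'$ and $b=b'$. For such a round put $\alpha=u+u'$ and, if
$k_i\ne\perp$, $\beta=v+v'+[b,k_i]$. Let $\varphi_{a,\alpha}(e)$ be $1$ if
$[a,e]=\alpha$ and $-1/2$ otherwise. The score of the round is
\begin{equation}
z_i=\sum_{e,f\in G}\varphi_{a,\alpha}(e)\,\varphi_{b,\beta}(f)\,
\omega(e,f),
\end{equation}
or $z_i=\sum_e\varphi_{a,\alpha}(e)\,\omega(e,\perp)$ if $k_i=\perp$. The
frame is \emph{accepted} if at most $5\gamma\ell$ rounds were checked and
\begin{equation}
Z\equiv\frac1\xi\sum_{i\ \rm matched}z_i\le(\mu+\delta)\ell,
\quad \xi=\frac{\gamma^2}{9(1-\gamma)^2}. \label{test}
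\end{equation}

Steps (1), (2) and (4) are the operations of Ref.~\cite{source}, with
no storage. Step (3) is a single-photon measurement in which one output
port is sent back to the server.

We call $n=x+y$ the noise string. In an honest run $n_i=s_i$ in every
round which is not erased. Put $Q_i(n_i)=1/4$ in erased rounds, and
$Q_i(n_i)=(1-\delta)P(s=n_i\,|\,s\ne\perp)+\delta/4$ in the others.
Carol's list of likely noise strings is
\begin{equation}
\mathcal L=\Big\{n:\prod_iQ_i(n_i)\ge2^{-(\nu+8\gamma+3\delta)\ell}\Big\}.
\label{list}
\end{equation}

\subsection{QSDC network without a shared key}

A message occupies $L$ frames, so that $N=L\ell$. Put
\begin{gather}
r=\lfloor(2-\mu-10\gamma-3\delta)\ell\rfloor,\nonumber\\
\kappa=\lceil(\nu+8\gamma+4\delta)\ell\rceil,\qquad
t=\lceil\delta\ell\rceil, \label{lengths}
\end{gather}
and choose the parameters so that $r>\kappa+t$.

We need two linear hash functions. Identify $G^\ell$ with the field
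$GF(2^{2\ell})$, and let $F_A(x)$ be the first $r$ bits of $Ax$, for
$A\ne0$. If $x\ne0$ and $A$ is uniform, $Ax$ is uniform over the nonzero
strings. So any $j$ fixed bits of $Ax$ all vanish with probability at
most $2^{-j}$, and in particular $F_A$ is two-universal.

For a string $w$ of fixed length $|w|$, cut into blocks
$w_1,w_2,\dots\in GF(2^t)$, put $T_\tau(w)=\sum_{i\ge1}w_i\tau^i$.
Counting roots gives, for $w\ne0$, any $w'$ and uniform $\tau$,
\begin{equation}
\Pr[T_\tau(w)=w']\le|w|\,2^{-t}. \label{tag}
\end{equation}

The first scheme sends a message $m$ of $L(r-\kappa)-t$ bits.

(1) Bob privately draws uniform $A\ne0$, $K\in\{0,1\}^r$ and $\tau$. He
cuts the concatenation $m\Vert T_\tau(m)$ into pieces $M_1,\dots,M_L$ of
$r-\kappa$ bits.

(2) In frame $j$ he draws a fresh uniform string $\zeta_j$ of $2\ell-r$
bits and transmits
\begin{equation}
x^{(j)}=A^{-1}\big(\,[(M_j\Vert0^\kappa)+K]\,\Vert\,\zeta_j\big).
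\label{enc}
\end{equation}
The same $A$ and $K$ serve in every frame.

(3) A new frame starts only after the previous one is accepted. After
a rejection the users stop, and Bob erases $A$ and $K$.

(4) If all frames are accepted, Bob publishes $A$, $K$ and $\tau$.

(5) For each frame Carol computes
$F_A(y)+K=(M_j\Vert0^\kappa)+F_A(n)$. The last $\kappa$ bits are a
syndrome of $n$. Let $\hat n$ be the first string in $\mathcal L$ with
this syndrome, or $0$ if there is none. She reads $M_j$ from
$F_A(y+\hat n)+K$, and outputs the message if its tag is correct.

The announcement in step (4) has at most $5\ell$ bits, whatever the
number of frames. After it no decryption key remains to be guarded.

\subsection{QSDC network with immediate reading}

In the second scheme Carol reads each frame when it ends, and any
linear code may be used. It follows the key-updating pattern of
Refs.~\cite{ls,sun,su}. The users start with a secret uniform pair
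$(A,K_1)$ of at most $4\ell$ bits. The first scheme can deliver this
pair in a number of frames independent of $L$.

Fix a binary linear code of length $2\ell$ with $\kappa$ independent
parity checks, and a syndrome decoder for it. Let $S$ be a public
invertible linear map whose output bits $r-\kappa+1,\dots,r$ are these
checks. Frame $j$ carries a message $m_j$ of $r-\kappa-t$ bits.

(1) Bob draws fresh uniform $\zeta_j$ and $\tau_j$. He puts
$M_j=m_j\Vert T_{\tau_j}(m_j\Vert\zeta_j)$ and transmits
\begin{equation}
x^{(j)}=S^{-1}\big(\,[(M_j\Vert0^\kappa)+K_j]\,\Vert\,\zeta_j\big).
\label{enc2}
\end{equation}
If the frame is accepted, he publishes $\tau_j$.

(2) Carol obtains the syndrome of $n$ from $Sy$ and $K_j$, and decodes
it to a string $\hat n$ with that syndrome. From $\hat x=y+\hat n$ she
recovers $M_j$ and $\zeta_j$. She verifies the tag, announces the
result, and outputs $m_j$ if the tag is correct.

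(3) After any failure the users stop. Otherwise they set
$K_{j+1}=F_A(x^{(j)})$, Carol using $\hat x$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let
$\varepsilon_0=\exp[-\gamma^2\delta^2\ell/(500W^2)]$. Both schemes are
$\varepsilon$-secure with}
\begin{equation}
\varepsilon=3L\sqrt{\varepsilon_0}+2N\varepsilon_0 .
\end{equation}
\emph{They carry at least $R-18\gamma-10\delta-3/\ell$ message bits per
pair. An honest run fails with probability at most $4L\varepsilon_0$, for
a suitable code in the second scheme. The expected number of bits
published by the users is $O((\gamma\log\ell+\delta)N+\ell+L)$.}

\medskip
Take $L=\ell$ and $\gamma=\delta=\ell^{-1/5}$. Then
$\varepsilon_0=\exp[-\Omega(N^{1/10}/\log^2N)]$, the rate tends to $R$, and
the users publish $O(N^{9/10}\log N)$ bits. Both requirements of Sec.~II
are therefore met.

\section{Security analysis}

\subsection{Secrecy of one frame}

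Let the \emph{view} $V$ of a frame consist of Alice's final system, the
published data, the erasure pattern and the noise string $n$. We include
$n$ so that the success of Carol's decoding reveals nothing further.

\medskip
\noindent\textbf{Lemma.} \emph{Let $x$ and $A\neq0$ be uniform, and
independent of each other and of Alice's initial state. For every
strategy of Alice, the unnormalized state $\rho$ of the accepted runs of
a frame satisfies}
\begin{equation}
\tfrac12\big\Vert\rho_{A\,F_A(x)\,V}-\pi_A\otimes\pi_r\otimes\rho_V
\big\Vert_1\le3\sqrt{\varepsilon_0}, \label{lemma}
\end{equation}
\emph{where $\pi_A$ and $\pi_r$ are the uniform states of $A$ and of $r$
bits.}

\medskip
The proof has four parts.

\emph{(a) Reduction to entanglement swapping.} Since $u$ is uniform, a
photon in the check mode is absorbed with probability $1/2$ whatever its
state. Consider the following substitute for Bob's device. With
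probability $\gamma$ it keeps $B$ and returns nothing. Otherwise it
prepares $\ket{\Phi_0}_{B'B''}$, returns $B''$ and keeps $BB'$. Then, with
probability $\gamma/(1-\gamma)$, it measures $\sigma_a$ on $B$ and
$\sigma_b$ on $B'$, for uniform $a,b$, and calls the outcomes $u,v$. In the
remaining case it makes a Bell measurement on $BB'$ and calls the outcome
$x_i$. When it makes no Bell measurement, it draws $x_i$ uniformly.

The Bell outcome $x_i$ induces the operator $\pm U_{x_i}/2$ from $B$ to
$B''$. This is the message mode with a uniform symbol. The data
$(a,b,u,v)$ induce the operator $\ket{b,v}^*\bra{a,u}$, with weight
$\gamma/18$ in both devices. So the two devices are the same quantum
instrument. We replace Carol's device in the same way, with
$\sigma_{a'}^*$ measured on $C$, $\sigma_{b'}^*$ measured on $C'$, and Bell
outcome $c_i$.

The measurements act on systems which Alice does not touch again. We may
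therefore postpone them, and the choices between them, until she has made
all her reports. Let $\lambda$ record the reports and the absorptions.
Giving Alice a purification, we may describe the state at that moment by
vectors $\ket{\psi_\lambda}$ with $\sum_\lambda\Vert\psi_\lambda\Vert^2=1$.
These vectors are arbitrary, so all adaptive coherent attacks are
included. Given $\lambda$, the postponed choices $\theta$ are independent
of the state and independent from round to round.

Let $J$ be the set of rounds with no absorption. For $i\in J$ use the basis
$\ket{\Phi_{e_i}}_{BC}\ket{\Phi_{g_i}}_{B'C'}$, and put $f_i=g_i+k_i$, or
$f_i=\perp$ if $k_i=\perp$. The entanglement swapping identity is
\begin{equation}
\ket{\Phi_e}_{BC}\ket{\Phi_g}_{B'C'}
=\frac12\sum_{x\in G}\pm\ket{\Phi_x}_{BB'}\ket{\Phi_{x+e+g}}_{CC'}.
\label{swap}
\end{equation}

\emph{(b) The check bounds the total cost.} By Eq.~(\ref{stab}), the
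parities in a matched round are $\alpha=[a,e_i]$ and $\beta=[b,f_i]$. So for
each $\lambda$ and $\theta$, the measurement operator for acceptance is
diagonal in the above basis. We estimate its eigenvalues, averaged over
$\theta$.

If $e\ne e'$, exactly one nonzero $a$ has $[a,e]=[a,e']$. This gives the
usual inversion formula of Pauli tomography,
\begin{equation}
\frac13\sum_{a\ne0}\varphi_{a,[a,e']}(e)=
\begin{cases}1,&e=e',\\0,&e\ne e'.\end{cases} \label{inv}
\end{equation}
Each round of $J$ is matched with probability $\xi$, and then $a$ and $b$
are independent and uniform. For fixed labels, $Z$ is thus a sum of
independent terms $Z_i$, $i\in J$, with means $\omega(e_i,f_i)$.

The function $\varphi_{a,\alpha}$ takes each of its two values twice, so
$-4W\le z_i\le5W$. Hence $Z_i$ has variance at most $25W^2/\xi$ and lies
within $5W/\xi$ of its mean. By Bernstein's inequality, a deviation of $Z$
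from its mean by $\delta\ell$ in a given direction has probability at most
\begin{equation}
\exp\Big(-\frac{\xi\delta^2\ell}{50W^2+10W\delta/3}\Big)\le\varepsilon_0.
\label{bern}
\end{equation}

Let $\Pi_\lambda$ project onto the labels with
\begin{equation}
\sum_{i\in J}\omega(e_i,f_i)\le\Lambda\equiv(\mu+2\delta)\ell .
\end{equation}
By Eqs.~(\ref{test}) and (\ref{bern}), the averaged acceptance operator is
at most $\varepsilon_0$ on the range of $1-\Pi_\lambda$. Let $\tilde\rho$ be
the accepted state obtained from the vectors
$\Pi_\lambda\ket{\psi_\lambda}$. Dilating the accepting branch gives
purifications of $\rho$ and $\tilde\rho$ of norm at most one, whose
difference has norm at most $\sqrt{\varepsilon_0}$. Therefore
\begin{equation}
\tfrac12\Vert\rho-\tilde\rho\Vert_1\le\sqrt{\varepsilon_0}. \label{close}
\end{equation}

\emph{(c) A bounded cost hides $x$.} Fix $\lambda$ and $\theta$. Let
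$J'\subseteq J$ be the rounds in which both users are in the message mode.
Acceptance requires $|J'|\ge(1-5\gamma)\ell$. Expand these rounds only:
\begin{equation}
\Pi_\lambda\ket{\psi_\lambda}=\sum_{e,g\in G^{J'}}
\ket{\Phi_e}\ket{\Phi_g}\ket{\chi_{e,g}}.
\end{equation}
The vectors $\chi_{e,g}$ describe Alice and the other rounds. Since
$\omega\ge0$, they vanish unless
$\sum_{i\in J'}\omega(e_i,f_i)\le\Lambda$.

Suppose Bob's outcomes on $J'$ are $x_{J'}$ and Carol's are $x_{J'}+d$. By
Eq.~(\ref{swap}), the remaining systems are left in
\begin{equation}
\ket{\phi}=2^{-|J'|}\sum_e\pm\ket{\chi_{e,e+d}}.
\end{equation}
In every term $e_i+f_i=d_i+k_i$, which does not depend on $e$. A nonzero
term therefore has
\begin{equation}
\prod_{i\in J'}Q(e_i\,|\,d_i+k_i)\ge2^{-\Lambda}.
\end{equation}
The left side is a probability distribution in $e$, so there are at most
$2^\Lambda$ nonzero terms. This is the point at which $H(e|s)$ replaces
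$H(e)$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\ket\phi\bra\phi\le2^{-H_*}\sum_e\ket{\chi_{e,e+d}}\bra{\chi_{e,e+d}},
\label{cs}
\end{equation}
where $H_*=2(1-5\gamma)\ell-\Lambda$. The right side does not depend on
$x_{J'}$.

The noise symbol $n_i$ equals $d_i+k_i$ in a round which is not erased. In
an erased round it is uniform and independent of $x$ and of Alice. So the
rest of the frame is an instrument depending only on $\lambda,\theta,d$. It
produces $V$, the decision, and the symbols $x'$ of $x$ outside $J'$. Let
$\mathcal C_{x'}$ be its completely positive map for acceptance with
symbols $x'$.

Apply $\mathcal C_{x'}$ to Eq.~(\ref{cs}), and enlarge the right side by
summing over $x'$. Then sum over $d$ and $\lambda$, and average over
$\theta$. Writing $\tilde\rho=\sum_x\ket x\bra x\otimes\tilde\rho_V^{\,x}$, we
get
\begin{equation}
\tilde\rho_V^{\,x}\le2^{-H_*}\sigma_V\quad\text{for all }x, \label{minent}
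\end{equation}
with a single operator $\sigma_V$. Its trace is at most one, because
$\sum_{d,e}\Vert\chi_{e,e+d}\Vert^2\le\Vert\psi_\lambda\Vert^2$.

\emph{(d) Hashing.} We use the leftover hash lemma \cite{renner}. If a state
of trace at most one obeys Eq.~(\ref{minent}) with
$\mathrm{Tr}\,\sigma_V\le1$, and $F_A$ is two-universal with $r$ output bits,
then the distance in Eq.~(\ref{lemma}) for that state is at most
$\frac12 2^{(r-H_*)/2}$. Here $H_*-r\ge\delta\ell$ and
$2^{-\delta\ell}\le\varepsilon_0$. Passing from $\tilde\rho$ to $\rho$ in both
terms adds $2\sqrt{\varepsilon_0}$ by Eq.~(\ref{close}). This proves the
Lemma.

\subsection{Proof of Theorem 1}

\emph{Security of the first scheme.} By linearity Carol decodes the string
$(m\Vert T_\tau(m))+(\Delta\Vert\Delta')$, where $\Delta$ and $\Delta'$ are
functions of $A$, the noise strings and the erasure patterns. She outputs
$m+\Delta$ if $T_\tau(\Delta)=\Delta'$, and nothing otherwise.

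Let $\mathcal H_j$ be the experiment in which the first $j$ frames carry
independent uniform strings, the later ones follow Eq.~(\ref{enc}), and
Carol's output is defined by the rule just stated. Then $\mathcal H_0$ is
the real scheme.

Fix $m$ and $\tau$, and compare $\mathcal H_{j-1}$ with $\mathcal H_j$. In both,
$A$ and $K$ are unused before frame $j$. In $\mathcal H_{j-1}$ we may
equivalently draw $A$ and $x^{(j)}$ independently and uniformly, and then
define
\begin{equation}
K=F_A(x^{(j)})+(M_j\Vert0^\kappa).
\end{equation}
In $\mathcal H_j$ the only change is that $K$ is an independent uniform
string.

If frame $j$ is rejected, $K$ is never used again and the experiments agree.
If it is accepted, both continue by the same operation on $A$, $K$ and the
views so far. By the Lemma they are within $3\sqrt{\varepsilon_0}$. Hence
$\mathcal H_0$ and $\mathcal H_L$ are within $3L\sqrt{\varepsilon_0}$.

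The simulator runs $\mathcal H_L$, which does not need $m$. It allows delivery
if all frames are accepted and $T_\tau(\Delta)=\Delta'$. In $\mathcal H_L$ the
seed $\tau$ is independent of $(\Delta,\Delta')$. By Eq.~(\ref{tag}), delivery
with $\Delta\ne0$ has probability at most $2N2^{-t}\le2N\varepsilon_0$. This
gives the stated $\varepsilon$.

\emph{Security of the second scheme.} Suppose that before frame $j$ the users
hold the same uniform $(A,K_j)$, independent of Alice. By Eq.~(\ref{enc2}),
$x^{(j)}$ is then uniform and independent of $A$, $\tau_j$ and Alice, for
every $m_j$.

If $\hat n=n$, the tag is correct. If $\hat n\ne n$, the string
$S(n+\hat n)$ is nonzero and has zero syndrome bits. An error confined to the
tag is always detected. Any other error changes $m_j\Vert\zeta_j$, and passes
with probability at most $2\ell\varepsilon_0$ by Eq.~(\ref{tag}). At this cost
we replace the verification by the test $\hat n=n$, which is a function of
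the view.

At the further cost $3\sqrt{\varepsilon_0}$, the Lemma replaces $(A,K_{j+1})$ by
a fresh uniform pair. Frame $j$ can now be simulated without $m_j$, and the
supposition holds for frame $j+1$. Summing over the frames gives the same
$\varepsilon$. After a successful run the users again hold a secret pair, so no
key has been consumed. The argument holds for every code and every $\kappa$.

\emph{Honest runs.} The number of checked rounds in a frame has mean at most
$4\gamma\ell$. By Hoeffding's inequality it exceeds $5\gamma\ell$ with
probability at most $\exp(-2\gamma^2\ell)\le\varepsilon_0$.

In a matched round, Eq.~(\ref{stab}) gives $\alpha=[a,e_i]$ and
$\beta=[b,f_i]$ for the physical errors. By Eq.~(\ref{inv}), $Z$ is a sum of
$\ell$ independent terms of mean $(1-\gamma)^2\mu\le\mu$. They obey the bounds
used in Eq.~(\ref{bern}), so the test (\ref{test}) fails with probability at
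most $\varepsilon_0$.

The variables $-\log Q_i(n_i)$ are independent and lie in $[0,W]$. The checks
erase a round with probability at most $4\gamma$, so the mean of each variable
is at most $\nu+8\gamma+2\delta$. Hence $n\notin\mathcal L$ with probability at
most $\exp(-2\delta^2\ell/W^2)\le\varepsilon_0$.

By Eq.~(\ref{list}), $|\mathcal L|\le2^{(\nu+8\gamma+3\delta)\ell}$. The honest
noise is independent of $A$. So another string of $\mathcal L$ has the same
syndrome with probability at most $|\mathcal L|2^{-\kappa}\le\varepsilon_0$.
Altogether a frame fails with probability at most $4\varepsilon_0$. For the
second scheme, let $S$ be multiplication by a fixed field element which does
at least as well as the average.

\emph{Rate and public communication.} Equation (\ref{lengths}) and
$\mu\le H(e|s)+2\delta$ give
$r-\kappa-t\ge(R-18\gamma-10\delta)\ell-3$. Each check costs $O(\log\ell)$ public
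bits. The other announcements cost $O(t)$ bits per frame and $O(\ell)$ bits at
the end. This proves Theorem 1.

\subsection{Optimality of the rate}

Now let $\eta=1$, and let $e$ and $f$ be independent, with $p=P(e\ne0)$ and
$q=P(f\ne0)$. Write $h$ for the binary entropy and $p*q=p+q-2pq$. The noise is
\emph{dephasing} if the only nonzero error is $\sigma_z$. We consider rates at
which the failure probability and $\varepsilon$ tend to zero.

Call a scheme \emph{check-first} if it has the following form, as in
Refs.~\cite{niu,wlh}. The users publicly check a sample of the pairs. Bob then
chooses a Pauli string $x$ for the other pairs and a public string $w$, both
randomized functions of $m$. Carol applies uniform Pauli operations and decodes
from the reports and $w$. A later verification may decide whether she keeps the
result.

\medskip
\noindent\textbf{Theorem 2.} \emph{(i) For dephasing noise, a check-first
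scheme has rate at most $R_0=2-h(p)-h(p*q)$.}

\emph{(ii) Any scheme which uses $N$ pairs and $N$ Bell measurements of the
server has rate at most $2-h(p)-h(q)$. This holds even with quantum computers,
unlimited two-way public discussion and $o(N)$ bits of initial key.}

\medskip
We have $H(e)\le h(p)+p\log3$, and likewise for $f$. So our rate is within
$(p+q)\log3$ of the capacity for all such noise. For dephasing noise it equals
the capacity.

To prove (i) we use a degraded-channel argument, as Ref.~\cite{wlh} does for
$q=0$. Let Alice prepare each pair in the state
\begin{equation}
\sqrt{1-p}\,\ket{\Phi_0}\ket0_{E_i}+\sqrt p\,\ket{\Phi_{(0,1)}}\ket1_{E_i}.
\end{equation}
The check cannot tell this from honest noise. Its data are independent of the
other pairs, and we condition on them. When $B$ returns, Alice applies
$\sigma_z$ to it, controlled by $E_i$. This leaves $E_i$ in
$\sqrt{1-p}\ket0+(-1)^{x_{i,1}}\sqrt p\ket1$.

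Let $y$ be Carol's string in an honest run with the same $x$. Her pad is
independent of $(m,w,y)$, so it gives her no further help. Since
$y_{i,1}=x_{i,1}$, the state of $E=E_1E_2\cdots$ can be prepared from $y$. For a
uniform message, Fano's inequality gives $H(m)\le I(m;yw)+o(N)$. Secrecy and the
continuity of the conditional entropy give $I(m;Ew)=o(N)$. Thus
\begin{align}
H(m)-o(N)&\le I(m;y|Ew)\le I(x;y|E)\nonumber\\
&\le\sum_i\big[H(y_i|E_i)-h(p*q)\big].
\end{align}
Finally $H(y_i|E_i)\le1+H(x_{i,1}|E_i)$. The last entropy is concave in the
distribution of $x_{i,1}$ and symmetric under a flip of that bit. Its maximum is
therefore its value $1-h(p)$ at the uniform distribution. This proves (i).

To prove (ii) we use teleportation simulation \cite{plob}. Let $\rho_1$ and
$\rho_2$ be the Bell-diagonal states whose weights are the distributions of $e$
and $f$. Alice distributes $\rho_1$ and keeps a purification. For each Bell
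measurement she prepares a purification of $\rho_2$ on qubits
$\tilde B\tilde C$. She measures $B\tilde B$ and $C\tilde C$ in the Bell basis,
and reports the sum of the two labels. By Eq.~(\ref{swap}), the users see
exactly the honest network.

Nobody's final information changes if Bob and Carol hold $\tilde B$ and
$\tilde C$, make these measurements themselves, and announce the outcomes,
provided they use only the sum. Sending a uniform message then distills a key
from $(\rho_1\otimes\rho_2)^{\otimes N}$ by local operations and public
discussion, against an adversary holding the purification. The initial key can
be replaced by $o(N)$ Bell pairs, which do not affect the rate.

The rate of such a key is at most the relative entropy
$S(\rho_1\otimes\rho_2\Vert\sigma)$, for any separable state $\sigma$
\cite{hhho}. An equal mixture of two Bell states is separable. Hence so is the
Bell-diagonal state $\sigma_1$ with weight $1/2$ on $\Phi_0$ and $P(e)/(2p)$ on
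$\Phi_e$ for $e\ne0$. (If $p=0$, put the second half on any one $e\neq0$.) It
has $S(\rho_1\Vert\sigma_1)=1-h(p)$. Defining $\sigma_2$ likewise and taking
$\sigma=\sigma_1\otimes\sigma_2$ proves (ii).

\section{Discussion and summary}

Suppose the two trips are independent and depolarizing, each with error rate
$D$ in any one basis. Put $H_D=h(3D/2)+(3D/2)\log3$. Then $R=2-2H_D$ and
$R_0=2-H_D-H_{2D(1-D)}$. Table \ref{tab} evaluates these formulas. The earlier
rate vanishes at $D\approx9.15\%$ and the present one at $D\approx12.6\%$.

\begin{table}[h]
\caption{Secret message bits per EPR pair for depolarizing noise.}
\label{tab}
\begin{tabular}{lcccc}
\hline\hline
$D$ & $1\%$ & $5\%$ & $8\%$ & $10\%$\\
\hline
$R_0$ \cite{wlh} & 1.62 & 0.68 & 0.17 & $<0$\\
$R$ (this paper) & 1.73 & 0.99 & 0.56 & 0.30\\
\hline\hline
\end{tabular}
\end{table}

For dephasing noise, Theorem 2 shows that no better code or analysis can give
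this gain to a check-first scheme. In the extreme case $p=1/2$, $q=0$, such a
scheme carries nothing, while ours carry one secret bit per pair. This is
consistent with the capacity result of Ref.~\cite{wlh}. There the sender makes
no use of a check of the return trip, whereas here Bob continues only when that
check succeeds.

With losses on the return trip, Eq.~(\ref{rate}) becomes
\begin{equation}
R=\eta\,[2-H(e,f\,|\,f\ne\perp)]-(1-\eta)H(e\,|\,f=\perp).
\end{equation}
This still exceeds the wiretap rate $2-\nu-H(e)$ by $I(e;s)$, but the last term
makes it negative under heavy loss. Masking \cite{mask} avoids such a term by
publishing data as long as the message, which requirement (1) excludes.

Our results have other limits. The proof does not cover multi-photon probes,
imperfect detectors, or unheralded loss on the forward trip. The constants in
$\varepsilon_0$ are not optimized and call for very long frames. The first scheme
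decodes by exhaustive search, although the second accepts any efficiently
decodable linear code with its own value of $\kappa$. The exact capacity for
depolarizing noise remains open.

In summary, two users can communicate directly through an untrusted server at
$2-H(e,f)$ bits per EPR pair, using only polarization rotations, a polarizing
beam splitter and a detector each. They need not store photons or check them
before encoding, and the message stays secret against coherent attacks even in
aborted runs. For independent dephasing on the two trips, no scheme using the
same network has a higher rate.

\end{document}
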